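\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\Preg}{{\cal P}_{\rm reg}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sing}{Sing}
\begin{document}

\begin{center}
\large\bf A short proof of birational superrigidity\\
for complete intersections of codimension two
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
We give a short proof of the theorem of Evans and Pukhlikov that
$M$-dimensional Fano complete intersections of index one and codimension
two are birationally superrigid outside a subset of codimension at least
$\frac12(M-9)(M-10)-1$ in their parameter space. The bound improves by
$M+4$. All singular points are handled by one construction, the
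restriction to a non-singular surface through the point.

Bibliography: 17 titles.
\end{quote}

\section*{Introduction}

{\bf 0.1. Statement of the main result.} We work over $\CC$. Let
$M\geq 13$ and $2\leq d_1\leq d_2$ be integers with $d_1+d_2=M+2$, and put
$d=d_1d_2$. Denote by ${\cal P}$ the vector space of pairs $(f_1,f_2)$ of
forms of degrees $d_1,d_2$ on $\PP=\PP^{M+2}$. Such a pair defines a
subscheme $V=V(f_1,f_2)\subset\PP$. Set
$$
\gamma=\tfrac12(M-9)(M-10)+M+3.
$$

{\bf Theorem 0.1.} {\it Some Zariski open subset $\Preg\subset{\cal P}$
has the following properties.

{\rm (i)} If $(f_1,f_2)\in\Preg$, then $V$ is an irreducible reduced
complete intersection of dimension $M$ with
$\codim(\Sing V\subset V)\geq 7$. It is factorial and terminal, and its
Picard group is generated by the hyperplane class $H=-K_V$. Thus $V$ is a
primitive Fano variety of index 1.

{\rm (ii)} The complement of $\Preg$ has codimension at least $\gamma$ in
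${\cal P}$.

{\rm (iii)} If $(f_1,f_2)\in\Preg$, then $V$ is birationally superrigid.}

With $\frac12(M-9)(M-10)-1$ in place of $\gamma$, this is the main theorem
of Evans and Pukhlikov \cite{EvP16}.\vspace{0.3cm}

{\bf 0.2. Regular complete intersections.} Take any pair
$(f_1,f_2)\in{\cal P}$ and a point $o\in V$. In affine coordinates centred
at $o$ write
$$
f_i=q_{i,1}+q_{i,2}+\dots+q_{i,d_i},
$$
with $q_{i,j}$ homogeneous of degree $j$. The Zariski tangent space
$T=\{q_{1,1}=q_{2,1}=0\}$ has dimension $M+l$, where $l\in\{0,1,2\}$. We
call $l$ the {\it type} of the point. There are $M$ forms $q_{i,j}|_T$
with $j\geq 2$. Order them by $j$, and by $i$ for equal $j$, and denote
them by $h_1,\dots,h_M$. Put
$$
m_k=\deg h_k,\qquad C_k=\{h_1=\dots=h_k=0\}\subset T.
$$
Each degree occurs at most twice, and
\begin{equation}\label{degrees}
m_1=m_2=2,\qquad m_3=3,\qquad m_k\geq\lceil k/2\rceil+1.
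\end{equation}
We call the pair {\it regular} if the following conditions hold at every
point $o\in V$.

(R1) If $\lambda_1q_{1,1}+\lambda_2q_{2,1}=0$ with
$(\lambda_1,\lambda_2)\neq(0,0)$, then the quadratic form
$\lambda_1h_1+\lambda_2h_2$ has rank at least $5l+3$.

(R2) $\dim C_k=M+l-k$ for $k=1,\dots,M+l-3$.

(R3) If $l=0$ and $M\leq 20$, then $\dim C_{M-1}\leq 2$.

Moving the hyperplane at infinity changes $q_{i,j}$ by multiples of the
forms $q_{i,j'}$ with $j'<j$, so the conditions do not depend on the
coordinates. The non-regular pairs form a constructible set. We define
$\Preg$ as the complement of its closure.\vspace{0.3cm}

{\bf 0.3. The structure of the proof.} Theorem 0.1 splits into two
independent statements.

{\bf Theorem 0.2.} {\it The set of non-regular pairs has codimension at
least $\gamma$ in ${\cal P}$.}

{\bf Theorem 0.3.} {\it The variety defined by a regular pair has the
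properties listed in Theorem 0.1, {\rm (i)} and {\rm (iii)}.}

Theorem 0.2 is a dimension count, given in Section 3. For Theorem 0.3,
consider a mobile linear system $\Sigma\subset|nH|$, $n\geq 1$, and its
self-intersection $Z=(D_1\circ D_2)$, where $D_1,D_2\in\Sigma$ are general.
In Section 1 we show that $\mult_oZ\leq 2^l\cdot 4n^2$ at every point of
type $l$. In Section 2 we construct, through a singular point $o$, a germ
of a {\it non-singular} surface $S\subset V$ with two properties:
\begin{itemize}
\item $\mult_oZ=2^l\,(D_1|_S\cdot D_2|_S)_o$;
\item log canonicity of a pair lifts from $S$ to $V$, with two Cartier
divisors to spare.
\end{itemize}
Corti's inequality on $S$ then excludes maximal singularities at quadratic
and biquadratic points simultaneously. The second property, applied to the
zero boundary, shows that $V$ is terminal.

Besides Bertini's theorem and basic intersection theory \cite{Fu}, we use
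the following standard results. We abbreviate ``log canonical'' to ``lc''.

(A) {\it Theorems of Grothendieck and Lefschetz.} A complete intersection
of dimension at least 3 in a projective space, non-singular in codimension
3, is irreducible, reduced and factorial, and its Picard group is generated
by the hyperplane class $H$ \cite{SGA2,CL}. On a non-singular
five-dimensional complete intersection, the fourth integral cohomology
group is generated by $H^2$.

(B) {\it The Noether--Fano criterion} \cite[Chapter 2]{Book}. If a variety
as in Theorem 0.1, (i) is not birationally superrigid, then some mobile
system $\Sigma\subset|nH|$ has a {\it maximal singularity}, that is, an
exceptional divisor $E$ over $V$ with $\ord_E\Sigma>n\,a(E,V)$. Here
$a(E,V)$ is the discrepancy.

(C) {\it The non-singular case} \cite[Chapter 2, Section 2]{Book}. Suppose
that the centre $B$ of a maximal singularity is not contained in $\Sing V$.
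If $\codim B=2$, then $\mult_B\Sigma>n$. If $\codim B\geq 3$, then
$\mult_BZ>4n^2$.

(D) {\it Adjunction} \cite[Proposition 5.46]{KM}. Let $G$ be a normal
Cartier divisor on a normal Gorenstein germ $A$, and $\Delta$ an effective
$\QQ$-Cartier divisor not containing $G$. If $(A,G+\Delta)$ is lc, then
$(G,\Delta|_G)$ is lc.

(E) {\it Inversion of adjunction} (\cite[Theorem 5.50]{KM}, applied $c$
times). Let $G_1,\dots,G_c$ be distinct coordinate hyperplanes on a
non-singular germ $A$, and $\Delta$ an effective $\QQ$-divisor whose support
does not contain $G=\bigcap G_j$. If $(G,\Delta|_G)$ is lc, then
$(A,\sum G_j+\Delta)$ is lc.

(F) {\it Corti's inequality} (\cite[Theorem 3.1]{Co}; see also
\cite{dFEM}). Suppose that two curves on a non-singular surface germ $(S,o)$
have no common component and intersection number at most $4n^2$, where
$n\geq 1$. Then $(S,\frac1nC)$ is lc for a general member $C$ of the pencil
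spanned by their equations.\vspace{0.3cm}

{\bf 0.4. Historical remarks.} Superrigidity of general complete
intersections of index one goes back to Pukhlikov \cite{P01}. The first
bound of the present kind was found for hypersurfaces by Eckl and Pukhlikov
\cite{EcP}. In codimension two, the proof in \cite{EvP16} blows up a
singular point, classifies the non-lc centres on the exceptional divisor by
codimension and degree, and excludes them one at a time with the help of a
refined $4n^2$-inequality. Its dimension count needs both the projection
method of \cite{P98} and the method of good sequences of \cite{P01}.

The closest later works are \cite{P17} and \cite{EvP19}. In \cite{P17}
Pukhlikov proved the inequality $\mult_oZ>4n^2\mult_oV$ for generic
complete intersection singularities of any multiplicity, which can replace
the case analysis just described. His proof passes to a new valuation,
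bounds multiplicities of cycles along subvarieties of the exceptional
divisor, and then counts multiplicities on the graph of a resolution. In
\cite{EvP19} that inequality is combined with hypertangent divisors in
codimension at least 20.

The inequality in Theorem 2.1, (ii) below is therefore Pukhlikov's, in the
multi-quadratic case. What seems to be new is its proof by means of the
surface $S$, which needs none of those three steps. Its model is Corti's
proof at a non-singular point \cite{Co}, where $S$ is a general surface
section. Section 1 is a condensed form of the hypertangent argument of
\cite{P01}. The idea of shortening the regular sequence until the
projection method suffices comes from \cite{EvP19}; condition (R3) is what
makes it work here down to $M=13$. Rank conditions like (R1) appear in
\cite{P24}.

A different approach, through multiplier ideals, is due to Zhuang \cite{Zh}
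and Liu and Zhuang \cite{LZ}. It is aimed at varieties whose singular locus
is small compared with $M$. For $d_1=2$, however, any open set satisfying
the bound of \cite{EvP16} contains pairs with $f_1$ of rank at most 14, and
then $\dim\Sing V\geq M-13$.

\section{Exclusion of maximal singularities. I.\\
Global estimates and non-singular points}

In Sections 1 and 2 the pair $(f_1,f_2)$ is regular. We describe the
singularities of $V$ (Subsection 1.1), bound the multiplicities of
subvarieties of codimension 2 (Subsection 1.2), and deduce that the centre
of a maximal singularity lies in $\Sing V$ (Subsection 1.3).\vspace{0.3cm}

{\bf 1.1. The local model.} We take germs in the \'etale topology. The
implicit function theorem holds there, and multiplicities and discrepancies
are unchanged.

Let $o\in V$ have type $l\geq 1$. After an invertible linear change of the
two affine equations, $l$ of them have no linear term. The other $2-l$
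define a non-singular germ $A$ with tangent space $T$. We identify $A$ with
$(\CC^N,0)$, where $N=M+l$. The germ $X$ of $V$ at $o$ is then
$$
X=F_1\cap\dots\cap F_l\subset A,\qquad F_i=\{g_i=0\},\qquad
g_i=q_i+(\mbox{terms of order}\geq 3).
$$
By (R1), every non-trivial linear combination of the quadratic forms
$q_1,\dots,q_l$ has rank at least $5l+3$.

{\bf Remark 1.1.} Suppose that all non-trivial combinations of $l$
quadratic forms have rank at least $r$. The differentials of the forms are
dependent exactly on the union of the kernels of these combinations. This
union has codimension at least $r-(l-1)$.

The forms $q_i$ are irreducible and not proportional, so they form a regular
sequence. Hence $X$ is a complete intersection of dimension $M$, and the
exceptional divisor of the blow up $\sigma\colon X^+\to X$ of $o$ is
$$
Q=\{q_1=\dots=q_l=0\}\subset\PP^{N-1},\qquad \deg Q=2^l.
$$
By Remark 1.1, $\codim(\Sing Q\subset Q)\geq 3l+4\geq 7$. In particular (A)
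applies to $Q$.

Since $Q$ is a Cartier divisor, $X^+$ is non-singular at the non-singular
points of $Q$. So the projectivized tangent cone of $\Sing X$ lies in
$\Sing Q$, and $\codim(\Sing X\subset X)\geq 7$. The same argument applies
to $F_1$. Thus $X$, $X^+$ and $F_1$ are local complete intersections that
are non-singular in codimension 1, and so they are normal.

Together with (A) and the adjunction formula, this proves Theorem 0.1, (i)
except for terminality, which is proved in Section 2.

{\bf Lemma 1.1.} {\it Every irreducible subvariety $Y\subset V$ of
codimension 2 has degree at least $d$.}

{\bf Proof.} A general five-dimensional linear section of $V$ is
non-singular. By (A), the class cut on it by $Y$ is an integral multiple of
$H^2$. Hence $d$ divides $\deg Y$. Q.E.D.\vspace{0.3cm}

{\bf 1.2. Hypertangent divisors.} Fix a point $o\in V$ of any type $l$, and
let $\overline T\subset\PP$ be the closure of $T$. For an irreducible
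subvariety $Y$ put $\mu(Y)=\mult_oY/\deg Y$, so that $\mu(Y)\leq 1$.

{\bf Proposition 1.1.} {\it If $Y\subset V$ has codimension 2, then
$d\,\mu(Y)\leq 2^{l+2}$.}

The proof uses the numbers $\rho_k=m_k/(m_k-1)$. They do not increase with
$k$, and their product telescopes: $\rho_1\cdots\rho_M=d$. By
(\ref{degrees}) and the assumption $M\geq 13$,
$$
\rho_1\rho_2\rho_3=6,\qquad \rho_4\leq\tfrac32,\qquad
\rho_{M-1}\leq\rho_{M-2}\leq\tfrac76,\qquad \rho_M\leq\tfrac87.
$$

{\bf Lemma 1.2.} {\it Let $Y\subset V$ be an irreducible subvariety of
positive dimension containing $o$.

{\rm (i)} If $Y\not\subset\overline T$, then $\mu(Y')\geq 2\mu(Y)$ for some
prime divisor $Y'\subset Y$.

{\rm (ii)} If $\dim Y>\dim C_k$, then $\mu(Y')\geq\rho_k\mu(Y)$ for some
prime divisor $Y'\subset Y$.}

{\bf Proof.} For $2\leq j\leq d_i$ we have on $V$ the identity
\begin{equation}\label{trunc}
q_{i,1}+\dots+q_{i,j-1}=-(q_{i,j}+\dots+q_{i,d_i}).
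\end{equation}
Suppose that this function does not vanish identically on $Y$. The left
hand side, homogenized in degree $j-1$, cuts on $Y$ an effective cycle of
degree $(j-1)\deg Y$. The right hand side shows that this cycle has
multiplicity at least $j\mult_oY$ at $o$. So one of its components $Y'$
satisfies $\mu(Y')\geq\frac{j}{j-1}\mu(Y)$.

In case (i) this applies with $j=2$. In case (ii) the tangent cone of $Y$
at $o$ lies in $T$ and has dimension $\dim Y$, so it is not contained in
$C_k$. Hence some $q_{i,j}$ with $2\leq j\leq m_k$ does not vanish on that
cone. The right hand side of (\ref{trunc}) has initial form $-q_{i,j}$, so
it does not vanish on $Y$. Finally, $\frac{j}{j-1}\geq\rho_k$. Q.E.D.

{\bf Proof of Proposition 1.1.} We may assume that $o\in Y$. By (R2),
Lemma 1.2, (ii) applies to a subvariety of dimension $y\geq 4$ with
$k=M+l-y+1$. Descending from dimension $M-2$ to dimension 3, we get
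$\rho_{l+3}\cdots\rho_{M+l-3}\,\mu(Y)\leq 1$. This settles the singular
points:
$$
\begin{array}{ll}
l=2:&\quad d\,\mu(Y)\leq 6\rho_4\rho_M\leq 6\cdot\frac32\cdot\frac87<16,\\[4pt]
l=1:&\quad d\,\mu(Y)\leq 6\rho_{M-1}\rho_M\leq 6\cdot\frac76\cdot\frac87=8.
\end{array}
$$

Let $l=0$. The initial forms $h_1,h_2$ of $f_1|_T,f_2|_T$ form a regular
sequence, so the scheme $V\cap\overline T$ has dimension $M-2$ and
multiplicity 4 at $o$. If $Y\subset\overline T$, it follows that
$\mult_oY\leq 4$, and Lemma 1.1 gives the claim.

If $Y\not\subset\overline T$, we make the first step of the descent by
Lemma 1.2, (i). This replaces the factor $\rho_3=\frac32$ by 2, and we reach
a threefold $Y_3$ with
$$
d\,\mu(Y)\leq 3\rho_{M-2}\rho_{M-1}\rho_M\,\mu(Y_3).
$$
For $M\geq 21$ the right hand side is at most
$3\cdot(\frac{11}{10})^2\cdot\frac{12}{11}<4$, by (\ref{degrees}). For
$M\leq 20$ condition (R3) allows one more step, which gives
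$\rho_{M-1}\mu(Y_3)\leq 1$. The right hand side is then at most
$3\cdot\frac76\cdot\frac87=4$. Q.E.D.\vspace{0.3cm}

{\bf 1.3. Centres outside the singular locus.} The self-intersection $Z$ of
a mobile system $\Sigma\subset|nH|$ has degree $n^2d$. By Proposition 1.1,
\begin{equation}\label{upper}
\mult_oZ\leq 2^{l+2}n^2\quad\mbox{at every point $o\in V$ of type $l$.}
\end{equation}

{\bf Proposition 1.2.} {\it The centre $B$ of any maximal singularity of
$\Sigma$ lies in $\Sing V$.}

{\bf Proof.} Otherwise (C) applies. If $\codim B=2$, then $B$ occurs in $Z$
with coefficient greater than $n^2$. So $\deg B<d$, contrary to Lemma 1.1.
If $\codim B\geq 3$, then (C) contradicts (\ref{upper}) with $l=0$. Q.E.D.

\section{Exclusion of maximal singularities. II.\\
Restriction to a non-singular surface}

We state the local result and deduce Theorem 0.3 from it (Subsection 2.1).
Then we construct the surface $S$ (Subsection 2.2) and prove its two
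properties (Subsections 2.3 and 2.4). The notation of Subsection 1.1
remains in force.\vspace{0.3cm}

{\bf 2.1. The local statement.} Recall that $l\in\{1,2\}$.

{\bf Theorem 2.1.} {\it Let $E$ be a divisor over $X$ with centre
$B\ni o$, and assume that the differentials $dg_1,\dots,dg_l$ vanish at all
points of $B$.

{\rm (i)} We have $a(E,X)\geq 1$.

{\rm (ii)} Let $n\geq 1$, and let $D_1,D_2$ be effective Cartier divisors
on $X$ without common components, such that $\ord_ED_j>n\,a(E,X)$ for
$j=1,2$. Then}
$$
\mult_o(D_1\circ D_2)>2^{l+2}n^2.
$$

{\bf Proof of Theorem 0.3.} Let $E$ be a divisor over $V$ with centre
$B\subset\Sing V$. Choose $o\in B$ of the smallest type $l$. By
semicontinuity, all nearby points of $B$ have type $l$. At these points $X$
and $A$ have the same tangent space, so the $dg_i$ vanish and Theorem 2.1
applies. Part (i) shows that $V$ is terminal. Part (ii) and (\ref{upper})
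show that $E$ is not a maximal singularity of any mobile system. By
Proposition 1.2 there are no maximal singularities at all, and $V$ is
birationally superrigid by (B). Q.E.D.\vspace{0.3cm}

{\bf 2.2. Construction of the surface.} Let $b_i$ be the symmetric bilinear
form with $b_i(x,x)=q_i(x)$. We call a line
$L=\PP\langle e_1,e_2\rangle\subset Q$ {\it good} if the $2l$ linear forms
\begin{equation}\label{forms}
b_i(e_a,\cdot),\qquad 1\leq i\leq l,\quad a=1,2,
\end{equation}
are linearly independent. This does not depend on the basis $e_1,e_2$, and
it implies that $Q$ is non-singular along $L$. The first lemma is a version
of a familiar property of free rational curves \cite[II.3.7]{Ko}.

{\bf Lemma 2.1.} {\it Any closed subset $W\subset Q$ of codimension at
least 2 is disjoint from some good line.}

{\bf Proof.} The $3l$ equations $q_i(e_1)=b_i(e_1,e_2)=q_i(e_2)=0$ define a
set of pairs $(e_1,e_2)\in\CC^{2N}$ of dimension at least $2N-3l$. A fixed
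non-trivial linear relation between the forms (\ref{forms}) holds on a
subspace of $\CC^{2N}$ of codimension at least $5l+3$. The relations are
parametrized by $\PP^{2l-1}$, so the forms are independent outside a set of
codimension at least $3l+4$. Hence the bases of good lines form a set $I$ of
dimension at least $2N-3l$.

For fixed $e_1$, the $2l$ equations on $e_2$ have independent differentials
at the points of $I$. So the pairs in $I$ with $[e_1]\in W$ form a set of
dimension at most
$$
(N-l-2)+(N-2l)=2N-3l-2.
$$
By a change of basis, the same bound holds for the condition
$[s_1e_1+s_2e_2]\in W$, for each $(s_1:s_2)\in\PP^1$. Thus the bases of good
lines that meet $W$ form a set of dimension at most $2N-3l-1<\dim I$. Q.E.D.

We obtain $S$ together with a six-dimensional germ $U$ on which each $F_i$
is double along $S$. The argument is in the spirit of the Morse lemma.

{\bf Lemma 2.2.} {\it Let $L$ be a good line. There is a non-singular germ
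$U\subset A$ at $o$, with coordinates $t_1,\dots,t_6$, such that
\begin{equation}\label{normal}
g_i|_U=\sum_{a,c=3}^6\beta_{iac}(t)\,t_at_c,\qquad 1\leq i\leq l,
\end{equation}
and the $l$ quadrics $\sum\beta_{iac}(0)t_at_c=0$ in $\PP^3$ are
non-singular and meet transversally. The surface
$S=\{t_3=\dots=t_6=0\}\subset U$ lies in $X$, and $\PP(T_oS)=L$.}

{\bf Proof.} Let $K\subset\CC^N$ be the common kernel of the forms
(\ref{forms}). It has codimension $2l$, so non-trivial combinations of the
$q_i|_K$ have rank at least $(5l+3)-4l=l+3$. By Remark 1.1, the
differentials of the $q_i|_K$ are dependent only on a subset of codimension
at least 4 in $\PP(K)$. That subset contains $L$, and a general 3-plane
$\PP\langle e_3,\dots,e_6\rangle\subset\PP(K)$ avoids it. So
$e_1,\dots,e_6$ are linearly independent. By Bertini's theorem, the $q_i$
cut non-singular, transversal quadrics on this 3-plane.

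Write $g_i(x)=b_i^x(x,x)$, where $b_i^x$ is a symmetric bilinear form whose
coefficients are functions of $x$, and $b_i^0=b_i$. For $t\in\CC^6$ and
unknown vectors $v_1,\dots,v_6\in\CC^N$, put $x=\sum t_av_a$ and consider
the system
\begin{equation}\label{system}
b_i^x(v_a,v_c)=0,\qquad 1\leq i\leq l,\quad a\in\{1,2\},\quad a\leq c\leq 6.
\end{equation}
It holds at $t=0$, $v=(e_1,\dots,e_6)$. For $t=0$ the equations with a given
$c$ involve only $v_1,\dots,v_c$. Their differentials with respect to $v_c$
at our solution are non-zero multiples of distinct forms from the list
(\ref{forms}). So the Jacobian matrix with respect to $v$ is block
triangular, and its rows are independent.

The implicit function theorem now gives a solution $v_a(t)$ with
$v_a(0)=e_a$. The map $t\mapsto x=\sum t_av_a(t)$ is an embedding; let $U$
be its image. On $U$ we have $g_i=\sum_{a,c}b_i^x(v_a,v_c)\,t_at_c$. By
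(\ref{system}) only the terms with $a,c\geq 3$ remain, and their
coefficients at $t=0$ are $b_i(e_a,e_c)$. Q.E.D.\vspace{0.3cm}

{\bf 2.3. Lifting log canonicity.} Let $S\subset U$ be constructed from any
good line, and let $E$ and $B$ be as in Theorem 2.1.

{\bf Proposition 2.1.} {\it Let $\Delta$ be an effective $\QQ$-divisor on
$A$ whose support does not contain $S$. If $(S,\Delta|_S)$ is lc at $o$,
then}
$$
a(E,X)\geq\ord_E(\Delta|_X)+1.
$$

{\bf Proof.} Put $F=F_1+\dots+F_l$. We pass from $S$ to $U$, then to $A$,
and then to $X$.

{\it From $S$ to $U$.} Let $\pi\colon\widetilde U\to U$ be the blow up of
$S$, with exceptional divisor $\Gamma=S\times\PP^3$. Let $\widetilde F_i$ be
the strict transform of $F_i|_U$, and $\widetilde F=\sum\widetilde F_i$. By
(\ref{normal}),
$$
\pi^*\bigl(K_U+(F+\Delta)|_U\bigr)=
K_{\widetilde U}+\widetilde F+(2l-3)\Gamma+\pi^*(\Delta|_U).
$$
The $\widetilde F_i$ cut on $\pi^{-1}(o)=\PP^3$ the transversal non-singular
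quadrics of Lemma 2.2. So at any point $p\in\pi^{-1}(o)$ there are
coordinates $t_1,t_2,y_1,\dots,y_4$ on $\widetilde U$ such that $\Gamma$ and
those $\widetilde F_i$ which contain $p$ are distinct hyperplanes
$\{y_j=0\}$. The germ $\{y_1=\dots=y_4=0\}\subset\Gamma$ is mapped by $\pi$
isomorphically onto $S$. By (E), the pair
$(\widetilde U,\widetilde F+\Gamma+\pi^*(\Delta|_U))$ is lc at $p$. Since
$2l-3\leq 1$, the pair $(U,(F+\Delta)|_U)$ is lc at $o$.

{\it From $U$ to $A$.} We first find two transversal non-singular
hypersurfaces that contain both $U$ and $B$. The gradient map
$x\mapsto dg_1(x)$ sends $B$ to zero. Its differential at $o$ is
$v\mapsto 2b_1(v,\cdot)$, of rank at least 8. This differential is injective
on $T_oU=\langle e_1,\dots,e_6\rangle$. Indeed, $b_1$ is non-degenerate on
$\langle e_3,\dots,e_6\rangle$, while the forms $b_1(e_1,\cdot)$ and
$b_1(e_2,\cdot)$ vanish on that subspace and are independent.

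Composing the gradient map with a general linear map to $\CC^8$, we get a
submersion $\psi\colon A\to(\CC^8,0)$ that embeds $U$ and sends $B$ to 0.
The six-dimensional germ $\psi(U)$ is a transversal intersection of two
non-singular hypersurfaces. Their preimages $G_1,G_2$ contain $U\cup B$, as
required.

Complete $G_1,G_2$ to a system of coordinate hyperplanes with intersection
$U$. Applying (E) and discarding the added hyperplanes, we find that
$(A,G_1+G_2+F+\Delta)$ is lc at $o$.

{\it From $A$ to $X$.} Neither $G_j$ contains $X$, because $T_oX=T_oA$. The
support of $\Delta$ does not contain $X$, because $S\subset X$. Apply (D) to
$F_1\subset A$ and, if $l=2$, once more to $X\subset F_1$. We conclude that
$(X,(G_1+G_2+\Delta)|_X)$ is lc at $o$. As $B\subset G_1\cap G_2$,
$$
a(E,X)-\ord_E(\Delta|_X)\geq-1+\ord_E(G_1|_X)+\ord_E(G_2|_X)\geq 1.
$$
Q.E.D.\vspace{0.3cm}

{\bf 2.4. The intersection number on the surface.} Let $D_1,D_2$ be
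effective Cartier divisors on $X$ through $o$ without common components, and
put $Z=(D_1\circ D_2)$.

{\bf Proposition 2.2.} {\it The good line $L$ can be chosen so that
$D_1|_S$ and $D_2|_S$ are curves without common components and}
$$
\mult_oZ=2^l\,(D_1|_S\cdot D_2|_S)_o.
$$

{\bf Proof.} We mark strict transforms on $X^+$ by the index $+$ and write
$$
D_j^+=\sigma^*D_j-\nu_jQ,\qquad (D_1^+\circ D_2^+)=Z^++R,
$$
where $R$ is an effective divisor on $Q$. By (A), $R\sim kH_Q$ for an
integer $k$, where $H_Q$ is the hyperplane class. We have $Q|_Q\sim-H_Q$,
$D_j^+|_Q\sim\nu_jH_Q$ and $\deg(Z^+\circ Q)=\mult_oZ$. Intersecting the
second equality with $Q$ and taking degrees, we get
$$
\mult_oZ=2^l(\nu_1\nu_2+k).
$$

Let $W\subset Q$ be the union of the support of $(Z^+\circ Q)$ and a general
hyperplane section of $(D_1^+\cup D_2^+)\cap Q$. Lemma 2.1 gives a good line
$L$ disjoint from $W$. Then $L$ does not meet $Z^+$. It is contained in
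neither $D_j^+$, since a line meets every hyperplane.

The surface $S^+$ is the blow up of $S$ at $o$, with exceptional curve
$Q|_{S^+}=L$. Since $L\not\subset D_j^+$, the restriction $D_j|_S$ is a curve
of multiplicity $\nu_j$ at $o$, with strict transform $D_j^+|_{S^+}$. Near
$L$ the varieties $X^+$ and $Q$ are non-singular, and
$(D_1^+\circ D_2^+)=R$. So the two strict transforms meet only in the finite
set $R\cap L$, with total intersection number
$$
(R\cdot S^+)_{X^+}=(R\cdot L)_Q=k.
$$
Noether's formula for the blow up of a point on a surface now gives
$(D_1|_S\cdot D_2|_S)_o=\nu_1\nu_2+k$. Q.E.D.

{\bf Proof of Theorem 2.1.} Part (i) is Proposition 2.1 with $\Delta=0$.

For (ii), suppose that $\mult_oZ\leq 2^{l+2}n^2$, and choose $S$ by
Proposition 2.2. Then $(D_1|_S\cdot D_2|_S)_o\leq 4n^2$. Extend the equations
of $D_1,D_2$ to $A$, and let $D$ be the divisor of a general linear
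combination of them. By (F), the pair $(S,\frac1nD|_S)$ is lc.
Proposition 2.1 gives
$$
n\,a(E,X)>\ord_E(D|_X)\geq\min\{\ord_ED_1,\ord_ED_2\},
$$
contrary to the assumption. Q.E.D.

This completes the proof of Theorem 0.3.

\section{Regularity conditions}

It remains to prove Theorem 0.2. We reduce the count to a fixed point
(Subsection 3.1), and then treat the rank condition (Subsection 3.2) and
the conditions on the cones $C_k$ (Subsection 3.3).\vspace{0.3cm}

{\bf 3.1. Reduction to a fixed point.} Fix $o\in\PP$. The pairs for which $o$
is a point of $V$ of type $l$ form a set of codimension $2+l(M+l)$ in
${\cal P}$: both forms must vanish at $o$, and the $2\times(M+2)$ matrix of
their linear parts must have rank $2-l$. Once the linear parts are fixed, the
remaining coefficients map linearly onto the space of all tuples
$(h_1,\dots,h_M)$ of forms of degrees $m_1,\dots,m_M$ on $T$.

Suppose that a condition fails in codimension at least $e$ in this space of
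tuples. Letting $o$ vary in $\PP$, we see that the pairs which violate it at
some point of type $l$ have codimension at least
\begin{equation}\label{count}
e+l(M+l)-M
\end{equation}
in ${\cal P}$. We check that this number is always at least
$\gamma$.\vspace{0.3cm}

{\bf 3.2. The rank condition.} Condition (R1) is empty for $l=0$. Quadratic
forms of corank at least $c$ have codimension $\binom{c+1}{2}$. A violation
of (R1) means corank at least $M-4l-2$ for some combination, and the
combinations are parametrized by $\PP^{l-1}$. So we can take
$e=\binom{M-4l-1}{2}-(l-1)$. For $l=2$ the number (\ref{count}) equals
$\binom{M-9}{2}+M+3=\gamma$. For $l=1$ it equals
$\binom{M-5}{2}+1=\gamma+3M-32>\gamma$.\vspace{0.3cm}

{\bf 3.3. The conditions on the cones.} For (R2) and (R3) it is enough to
obtain
$$
e\geq\gamma+M=\tfrac12(M^2-15M+96).
$$
We use the projection method of \cite{P98}.

{\bf Lemma 3.1.} {\it Vanishing on a given irreducible cone $C\subset T$ of
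dimension $a+1$ imposes at least $\binom{m+a}{a}$ independent linear
conditions on forms of degree $m$.}

{\bf Proof.} A general linear map $T\to\CC^{a+1}$ is dominant on $C$. So no
non-zero form pulled back from $\CC^{a+1}$ vanishes on $C$. Q.E.D.

Suppose that (R2) first fails at the index $k$, and put $a=M+l-k\geq 3$. Then
$h_k$ vanishes on one of the finitely many components of $C_{k-1}$, where
$C_0=T$. These components have dimension $a+1$ and depend only on
$h_1,\dots,h_{k-1}$. So we can take $e=\binom{m_k+a}{a}$.

If $k\leq 2$, then $e\geq\binom M2\geq\gamma+M$. If $k\geq 3$, then both
$m_k$ and $a$ are at least 3, and by (\ref{degrees})
$$
m_k+a\geq\frac k2+1+a=\frac{M+l+a}{2}+1\geq\frac{M+5}{2}.
$$
Therefore
$$
e\geq\binom{m_k+a}{3}\geq\frac{(M+5)(M+3)(M+1)}{48}>\gamma+M.
$$
The last inequality holds because 48 times the difference is
$M(M^2-15M+57)+(326M-2289)$, and both summands are positive for $M\geq 13$.

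Finally, suppose that (R2) holds and (R3) fails, so that $l=0$ and
$13\leq M\leq 20$. Then $h_{M-2}$ and $h_{M-1}$ both vanish on one of the
components of the three-dimensional cone $C_{M-3}$. Their degrees are at
least $M/2$, so Lemma 3.1 with $a=2$ gives
$$
e\geq\Bigl(\frac M2+2\Bigr)\Bigl(\frac M2+1\Bigr)
=\gamma+M+\frac{140-(M-18)^2}{4}>\gamma+M.
$$
This proves Theorem 0.2. Taking the closure of a constructible set does not
change its dimension, so Theorem 0.1 follows. Q.E.D.

\end{document}
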